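\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\allz}{\alpha_{LLZ}}
\newcommand{\agw}{\alpha_{GW}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\fix}{fix}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\wear}{wear}

\title{Simultaneous Max-CSP in Single-Exponential Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

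\begin{document}
\maketitle

\begin{abstract}
In a simultaneous constraint satisfaction problem (CSP), $k$ weighted instances share one set of variables, and a single assignment has to approximate a prescribed value in each of them. Bhangale, Kopparty and Sachdeva [ICALP 2015] gave a polynomial time constant-factor approximation for $k=\widetilde O(\log^{1/4}N)$, where $N$ is the input size. They also showed that, under the Exponential Time Hypothesis, no positive factor is possible for $k=\omega(\log N)$. We close this gap: every CSP of constant arity and alphabet size has a randomized constant-factor approximation that runs in time $2^{O(k)}\poly(N)$. Within the same time we obtain the factor $0.878-\eps$ for Max-Cut, which was known only for constant $k$. For Max-$2$SAT we obtain $\allz-\eps$, where $\allz\approx0.9401$. This improves on the factor $3/4$, and is optimal under the Unique Games Conjecture.

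The algorithm uses LP duality to select $O(k)$ heavy variables for all the instances together. It then removes the correlations from a semidefinite relaxation by a branching process with a log-determinant potential, and rounds the relaxation by Gaussian resampling.
\end{abstract}

\section{Introduction}

This paper determines how many constraint satisfaction instances can be approximated at once in polynomial time. In \emph{Simultaneous Max-CSP} we are given $k$ weighted instances, called \emph{objectives}, over the same variables, together with thresholds $c_1,\dots,c_k$. We are promised that some assignment has value at least $c_\ell$ in objective $\ell$, for every $\ell$. An $\alpha$-approximation (also called a Pareto approximation) is an assignment of value at least $\alpha c_\ell$ in objective $\ell$, for every $\ell$. The best known special case is Simultaneous Max-Cut, which asks for one cut that is large in each of $k$ graphs.

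The systematic study of the problem began with Bhangale, Kopparty and Sachdeva~\cite{BKS}. For every CSP of constant arity and alphabet size, they obtained a constant factor in time $2^{\widetilde O(k^4)}\poly(N)$, where $N$ is the input size. This is polynomial for up to roughly $\log^{1/4}N$ objectives. They also observed that $\omega(\log N)$ objectives allow no positive factor, assuming the Exponential Time Hypothesis (ETH). The range in between was left open, as was the best factor for each CSP. Bhangale, Khot, Kopparty, Sachdeva and Thiruvenkatachari~\cite{BKKST} later reached the factor $0.878$ for Max-Cut, with an algorithm that is polynomial only for constant $k$.

\paragraph{The Challenges.}
A running time of $2^{O(k)}\poly(N)$ lets us guess only a constant number of bits per objective. The known algorithms exceed this budget for three reasons.

First, they guess the values of the influential variables of each objective. A threshold may be exponentially smaller than the total weight of its objective, so fixing one influential variable can expose another, many times over.

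Second, rounding a semidefinite program (SDP) gives a guarantee in expectation. To satisfy several objectives in the same run, one has to remove the correlations from the SDP solution. This is usually done by conditioning in the Lasserre hierarchy, and then the exponent of $N$ grows with $k$.

Third, with a constant number of guesses per objective, each objective may still fail with constant probability. A union bound over the objectives is therefore unavailable. The Lov\'asz Local Lemma does not apply directly either, since all the objectives depend on the same Gaussian vector.

\subsection{Our Contributions}

In all the statements below, the constant in $O(k)$ depends on $\eps$, the arity and the alphabet size. The degree of the polynomial is an absolute constant.

\subparagraph*{General Constraints.}
Our first result extends the approximation factors of~\cite{BKS} to $O(\log N)$ objectives.

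\begin{theorem}\label{thm:csp}
For all constants $q,w$ and $\eps>0$, Simultaneous Max-CSP with alphabet size $q$ and arity at most $w$ has a randomized $(q^{1-w}-\eps)$-approximation algorithm with running time $2^{O(k)}\poly(N)$. For Max-$w$SAT the factor is $3/4-\eps$.
\end{theorem}

\subparagraph*{Max-Cut and Max-$2$SAT.}
The same running time suffices for factors that rely on semidefinite programming.

\begin{theorem}\label{thm:cut}
For every constant $\eps>0$, Simultaneous Max-Cut has a randomized $(0.878-\eps)$-approximation algorithm with running time $2^{O(k)}\poly(N)$.
\end{theorem}

Let $\allz\approx 0.9401$ be the factor of Lewin, Livnat and Zwick~\cite{LLZ} for Max-$2$SAT.

\begin{theorem}\label{thm:sat}
For every constant $\eps>0$, Simultaneous Max-$2$SAT has a randomized $(\allz-\eps)$-approximation algorithm with running time $2^{O(k)}\poly(N)$.
\end{theorem}

To our knowledge, the best earlier factor for Simultaneous Max-$2$SAT was $3/4-\eps$~\cite{BKS}, even for constant $k$.

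\subparagraph*{Hardness of Approximation.}
Known lower bounds show that the dependence on $k$ is optimal in all three theorems. We recall the short argument in Section~\ref{sec:hardness}.

\begin{proposition}[essentially \cite{BKS}]\label{prop:eth}
Assume the randomized ETH. For every $\alpha>0$, neither Simultaneous Max-Cut nor Simultaneous Max-$2$SAT has an $\alpha$-approximation algorithm with running time $2^{o(k)}\poly(N)$.
\end{proposition}

Under the Unique Games Conjecture, it is NP-hard to beat $\allz$ by a constant even for one objective~\cite{Austrin,BHZ}. Thus Theorem~\ref{thm:sat} is tight both in the factor and in the number of objectives. The factor in Theorem~\ref{thm:cut} is within $0.0006+\eps$ of the corresponding bound $\agw\approx0.8786$~\cite{KKMO}. A proof of the conjecture was recently announced~\cite{UGT}; our algorithms do not depend on it.

\subparagraph*{Techniques.}
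Our first step has parallels in the work of Censor-Hillel, Marelly, Schwartz and Tonoyan on fault tolerant Max-Cut~\cite{CMST}, where each set of faults defines an objective. They handle this large family in two ways. Against an adaptive adversary, they select one small set of \emph{heavy} vertices for all the objectives together, so that every other vertex has a negligible effect. Against an oblivious adversary, they use LP duality to replace the objectives by a single distribution over faults.

In our setting, we let a dual distribution over the variables select the heavy set. This gives $O(k)$ heavy variables, outside of which each variable has a small influence \emph{summed over all the objectives}. We then prove two statements that carry this property through SDP rounding. The first finds, in time $2^{O(k)}\poly(N)$ and without a hierarchy, an SDP solution in which each \emph{direction} has a small summed influence. The second rounds such a solution in polynomial time, with an error in each objective that does not depend on $k$.

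\subsection{Related Work}

Angel, Bampis and Gourv\`es~\cite{ABG} studied Max-Cut with two objectives. Branching on influential variables was introduced to simultaneous CSPs in~\cite{BKS}, whose algorithm for Max-$w$SAT takes time $2^{\widetilde O(k^3)}\poly(N)$. Bhangale and Khot~\cite{BK} showed that a constant number of objectives already makes Max-Cut Unique-Games-hard within $\agw-10^{-5}$. Abbasi-Zadeh et al.~\cite{Sticky} considered one Max-Cut objective with many cardinality constraints, each of which may be violated by an $\eps$ fraction of the number of vertices.

Removing correlations by conditioning is due to Barak, Raghavendra and Steurer~\cite{BRS} and to Raghavendra and Tan~\cite{RT}; see~\cite{BHPZ} for a recent account. Guruswami and Sinop~\cite{GS} showed how to speed up several algorithms based on hierarchies. Our branching step is related to subspace enumeration~\cite{ABS}. Its potential is inspired by the log-determinant entropy bound of Eldan~\cite{Eldan}, and by the use of maximally spread SDP solutions in list-decodable learning~\cite{KKK,RY}.

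Our rounding follows the resampling method of Moser and Tardos~\cite{MT}, and its analysis counts execution records as Moser does~\cite{Moser}. Harris and Srinivasan~\cite{HS} developed partial resampling for independent variables, including systems with small column sums. In our setting the variables are correlated, and only a spectral bound is available.

\subparagraph*{Paper Organization.}
Section~\ref{sec:prelim} defines the relaxation and the rounding schemes. Section~\ref{sec:main} gives the main algorithm and derives the theorems from three lemmas, which are proved in Sections~\ref{sec:heavy}--\ref{sec:round}. Section~\ref{sec:hardness} recalls the lower bound, and Section~\ref{sec:discussion} lists open questions.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Notations.}
We write $|\cdot|$ for the Euclidean norm, and $\|\cdot\|$ and $\|\cdot\|_F$ for the operator and Frobenius norms. We let $(t)_+=\max\{t,0\}$. The standard Gaussian distribution function is $\Phi$, the set of distributions on $[q]$ is $\Delta_q$, and $\chi(a)\in\{0,1\}^q$ is the indicator vector of $a\in[q]$.

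A \emph{language} $\Gamma$ is a set of predicates $P:[q]^j\to\{0,1\}$, with $j\le w$, that is closed under substituting constants for arguments. For example, the language of Max-Cut consists of the predicate $x_1\ne x_2$, the two literals and the two constants. A constraint $e$ applies a predicate $P_e\in\Gamma$ to distinct variables, and $v\in e$ means that $v$ is one of them. For a distribution $\pi$ on $[q]^j$, we let $\pi(P)=\Pr_{x\sim\pi}[P(x)=1]$.

\begin{definition}[Simultaneous Max-CSP$(\Gamma)$]
The input consists of variables $V$, constraints $E$, and, for each $\ell\in[k]$, non-negative rational weights $(W_\ell(e))_{e\in E}$ and a threshold $c_\ell$. Let $\val_\ell(x)=\sum_eW_\ell(e)P_e(x)$. It is promised that some $x^*\in[q]^V$ has $\val_\ell(x^*)\ge c_\ell$ for all $\ell$. An \emph{$\alpha$-approximation algorithm} returns, with probability at least $2/3$, an assignment $x$ with $\val_\ell(x)\ge\alpha c_\ell$ for all $\ell$.
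\end{definition}

We discard the objectives with $c_\ell\le0$ and scale the others, so that from now on $c_\ell=1$.

\subparagraph*{The Relaxation.}
Let $\cS$ be the feasible region of the basic SDP. A point $y\in\cS$ consists of a vector $\mu=(\mu_v)_{v\in V}$ with $\mu_v\in\Delta_q$, a symmetric matrix $X$ with $q\times q$ blocks $X_{uv}$, and a distribution $\pi_e$ on the assignments to the variables of each constraint $e$. They satisfy
\[
X\succeq\mu\mu^T,\qquad X_{vv}=\mathrm{diag}(\mu_v),\qquad X_{uv}=\E_{x\sim\pi_e}\big[\chi(x_u)\chi(x_v)^T\big]\quad\text{for all }u,v\in e .
\]
The set $\cS$ is compact and convex. Every assignment gives an \emph{integral} point, for which $X=\mu\mu^T$.

As is customary for SDP rounding, we work with real arithmetic, and we treat Gaussian sampling, evaluation of $\Phi$ and $\Phi^{-1}$, and spectral decomposition as exact polynomial time operations. We need to maximize explicit concave functions over $\cS$ only up to an additive error of $1$, which the ellipsoid method does in polynomial time~\cite{GLS}.

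\subparagraph*{Rounding Schemes.}
Let $\pi$ be a distribution of $(x_1,\dots,x_j)\in[q]^j$ with marginals $\mu_1,\dots,\mu_j$. Let $(Z_1,\dots,Z_j)$ be a centered Gaussian vector with the same covariance as $(\chi(x_1),\dots,\chi(x_j))$.

\begin{definition}\label{def:scheme}
A \emph{scheme} is an efficiently computable function $R:\Delta_q\times\R^q\to\Delta_q$ that is Lipschitz in its second argument, uniformly in the first. It rounds $\pi$ by drawing $(Z_1,\dots,Z_j)$ and then drawing $x_i'\sim R(\mu_i,Z_i)$ independently. A number $\alpha\in(0,1]$ is \emph{attainable} for $\Gamma$ if, for every $\eta>0$, some scheme satisfies
\[
\Pr[P(x')=1]\ge\alpha\,\pi(P)-\eta\qquad\text{for all $P\in\Gamma$ and all $\pi$.}
\]
\end{definition}

For Max-Cut and Max-$2$SAT we use two published inequalities about a single constraint. Take the alphabet $\{-1,1\}$ and an odd function $\beta:[-1,1]\to[-1,1]$. Let $\pi$ have full support on $\{-1,1\}^2$, let $b_i=\E_\pi x_i$, and let $(Y_1,Y_2)$ be a centered Gaussian vector with the covariance of $(x_1,x_2)$. The \emph{$\beta$-threshold rounding} sets $x_i'=1$ exactly when $Y_i\ge t(b_i)$, where $t(b_i)$ is chosen so that $\E x_i'=\beta(b_i)$. Since $Y_i$ has variance $1-b_i^2$, this threshold depends only on $b_i$.

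\begin{fact}\label{fact:threshold}
\begin{enumerate}
\item[(a)] \cite{BKKST} There is an explicit odd polynomial $\beta$ with $\beta(1)=1$ whose threshold rounding satisfies $\Pr[x_1'\ne x_2']\ge0.878\Pr_\pi[x_1\ne x_2]$ for every such $\pi$.
\item[(b)] \cite{LLZ,Austrin,BHZ} The threshold rounding with $\beta(b)=\allz\, b$ satisfies $\Pr[P(x')=1]\ge\allz\,\pi(P)$ for every such $\pi$ and every disjunction $P$ of two literals.
\end{enumerate}
\end{fact}

The published proofs of both parts are computer assisted. They are used only for Theorems~\ref{thm:cut} and~\ref{thm:sat}. The next lemma puts known roundings in the form of Definition~\ref{def:scheme}.

\begin{lemma}\label{lem:attain}
The following are attainable: $q^{1-w}$ for every language, $3/4$ for Max-$w$SAT, $0.878$ for Max-Cut, and $\allz$ for Max-$2$SAT.
\end{lemma}

\begin{proof}
For a general language, let $R(\mu,z)_a=\frac{\mu(a)}{w}+\frac{w-1}{wq}$, as in~\cite{Trevisan,BKS}. For $a\in[q]^j$ we have $\mu_i(a_i)\ge\pi(a)$. By the AM--GM inequality,
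\[
\Pr[x'=a]\ge\Big(\frac{\pi(a)}{w}+\frac{w-1}{wq}\Big)^w\ge q^{1-w}\pi(a).
\]
Summing over the satisfying assignments gives the first claim.

For Max-$w$SAT, make a literal of marginal $p$ true with probability $1/4+p/2$, as in~\cite{GW94}. If a clause $P$ has $j$ literals, their marginals sum to at least $s=\pi(P)$. By the AM--GM inequality, the clause is satisfied with probability at least $1-(3/4-s/(2j))^j$. This function of $s\in[0,1]$ is concave, non-negative at $0$, and at least $3/4$ at $1$. Hence it is at least $3s/4$.

For the last two claims, we first extend Fact~\ref{fact:threshold} to a single literal of mean $b\in(-1,1)$. We need $1+\beta(b)\ge\alpha(1+b)$, where $\alpha$ is the respective factor. In case (b) this is immediate. In case (a) it follows by taking $x_1,x_2$ independent, with $b_1=b$ and $b_2\to-1$.

It remains to make the rounding Lipschitz. Let $0<\eta<1$ and $\theta=1-\eta$. Obtain $\pi'$ from $\pi$ by flipping each coordinate independently with probability $\eta/2$. Then $\pi'$ has full support, its means are $\theta b_i$, and $\pi'(P)\ge\pi(P)-\eta$. Let $Y_i$ be the difference of the two coordinates of $Z_i$, and let the $G_i$ be independent standard Gaussians. The variables $\theta Y_i+\sqrt{1-\theta^2}\,G_i$ have the covariance of $\pi'$. So the threshold rounding of $\pi'$ is the scheme that, given $Z_i$, outputs $1$ with probability $\Phi\big((\theta Y_i-t(\theta b_i))/\sqrt{1-\theta^2}\big)$. Its Lipschitz constant depends only on $\eta$.
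\end{proof}

\section{Simultaneous Approximation of Many Objectives}\label{sec:main}

By Lemma~\ref{lem:attain}, Theorems~\ref{thm:csp}--\ref{thm:sat} are special cases of the following theorem.

\begin{theorem}\label{thm:main}
Let $\alpha$ be attainable for $\Gamma$. For every constant $\eps>0$, Simultaneous Max-CSP$(\Gamma)$ has a randomized $(\alpha-\eps)$-approximation algorithm with running time $2^{O(k)}\poly(N)$.
\end{theorem}

The algorithm has three steps. We state the guarantee of each step, and prove the theorem before turning to the details.

\subparagraph*{Heavy Variables.}
Let $h$ be a partial assignment. A variable is \emph{free} if $h$ does not assign it. A constraint is \emph{active} if its predicate is not constant after $h$ is substituted. We let $\fix_\ell(h)$ be the $W_\ell$-weight of the constraints that become identically true.

\begin{lemma}\label{lem:heavy}
Let $K\ge1$ and $0<\gamma\le1$. In time $q^{4w^3Kk/\gamma}\poly(N)$ one can list partial assignments so that every assignment extends one of them. Each listed $h$ comes with reduced weights $0\le W'_\ell\le W_\ell$, supported on the active constraints, such that:
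\begin{enumerate}
\item Every objective is labeled \emph{rich} or \emph{poor}. If $\ell$ is rich, then $\sum_eW'_\ell(e)=K$. If $\ell$ is poor, then $W'_\ell=W_\ell$ on all the active constraints, and $\sum_eW'_\ell(e)\le wK$.
\item Every free variable $v$ has load $D(v)=\sum_{\ell}\sum_{e\ni v}W'_\ell(e)\le\gamma$.
\end{enumerate}
\end{lemma}

A rich objective has so much weight left that a small amount of uniform noise satisfies it. Only the poor objectives enter the SDP.

\subparagraph*{Correlations.}
Given loads $D(v)\ge0$, we also write $D$ for the diagonal matrix whose block $v$ is $D(v)I_q$. The \emph{weighted covariance} of $y\in\cS$ is
\[
\Sigma(y)=D^{1/2}(X-\mu\mu^T)D^{1/2}.
\]

\begin{lemma}\label{lem:decor}
Let $\gamma,\eps>0$ be constants and let $T=\sum_vD(v)$. Suppose we are given affine functions $s_\ell$ on $\cS$. In time $2^{O(T/\gamma)}\poly(N)$ one can either report failure or find $y\in\cS$ with $\|\Sigma(y)\|\le\gamma$ and $s_\ell(y)\ge-\eps$ for all $\ell$. Failure is not reported if some integral point $y^*$ has $s_\ell(y^*)\ge0$ for all $\ell$.
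\end{lemma}

\subparagraph*{Rounding.}
The important feature of the third lemma is that $\gamma$ does not depend on $k$.

\begin{lemma}\label{lem:round}
For all $\eps\in(0,1]$ and $B,L\ge1$ there is $\gamma\in(0,1]$ for which the following holds. Let $F_1,\dots,F_k$ be efficiently computable functions of $z=(z_v)_{v\in V}$, where $z_v\in\R^r$. Suppose that there are numbers $d_\ell(v)\ge0$ with $\sum_vd_\ell(v)\le B$ and
\begin{equation}\label{eq:lip}
|F_\ell(z)-F_\ell(z')|\le\sum_vd_\ell(v)\min\{1,\,L|z_v-z'_v|\}\qquad\text{for all }z,z' .
\end{equation}
Let $D(v)=\sum_\ell d_\ell(v)$, and let the matrices $U_v\in\R^{r\times m}$ satisfy $\|U_v\|_F^2\le2$ and
\begin{equation}\label{eq:spectral}
\sum_vD(v)\,U_v^TU_v\preceq\gamma I .
\end{equation}
Finally, let $\tau_\ell\le\E\,F_\ell\big((U_vg)_{v\in V}\big)$, where $g$ is a standard Gaussian in $\R^m$. Given these data, a polynomial time algorithm finds, with probability at least $0.99$, a point $z$ with $F_\ell(z)\ge\tau_\ell-3\eps$ for all $\ell$.
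\end{lemma}

\subparagraph*{The Main Algorithm.}
Fix $\eps\in(0,1)$ and set
\[
K=(wq/\eps)^w,\qquad B=w^2K,\qquad \eta=\frac{\eps}{wK(1+2wq)} .
\]
Take a scheme $R$ for $\alpha$ and $\eta$. Let $R'$ be the mixture that uses $R$ with probability $1-\eps/w$ and the uniform distribution on $[q]$ otherwise.

We express the rounding by $R'$ as a function of Gaussians alone. Given $\mu_v$ and $z_v=(Z,G)\in\R^q\times\R$, split $[0,1)$ into consecutive intervals $[t_{a-1},t_a)$ of lengths $R'(\mu_v,Z)_a$, for $a\in[q]$. We \emph{decode} $z_v$ as the value $a$ whose interval contains $\Phi(G)$. To obtain Lipschitz functions, define
\[
\psi_{v,a}(z_v)=\min\Big\{1,\ \frac{(\Phi(G)-t_{a-1})_+}{\eta},\ \frac{(t_a-\Phi(G))_+}{\eta}\Big\},
\qquad
\varphi_e(z)=\sum_{a:\,P_e(a)=1}\ \prod_{v\in e}\psi_{v,a_v}(z_v).
\]
Only the decoded value can have $\psi_{v,a}(z_v)>0$. So if $x$ is the decoding of $z$, then
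\begin{equation}\label{eq:minorant}
0\le\varphi_e(z)\le P_e(x).
\end{equation}
Also, $|\varphi_e(z)-\varphi_e(z')|\le\sum_{v\in e}\min\{1,L|z_v-z'_v|\}$ for a constant $L\ge1$ that depends only on $q,w,\eta$ and $R$. Let $\gamma$ be given by Lemma~\ref{lem:round} for $\eps,B,L$. All these parameters are independent of $k$ and $N$. The pseudocode is in Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$(\alpha-6\eps)$-approximation for Simultaneous Max-CSP$(\Gamma)$}\label{alg:main}
\For{every $h$ listed by Lemma~\ref{lem:heavy}, with its weights $W'_\ell$}{
Substitute $h$, and keep only the free variables and the active constraints\;
For every poor $\ell$, let $s_\ell(y)=\fix_\ell(h)+\sum_eW'_\ell(e)\pi_e(P_e)-1$\;
Find $y$ by Lemma~\ref{lem:decor}; on failure, go to the next $h$\;
Find $z$ by Lemma~\ref{lem:round} for $F_\ell=\sum_eW'_\ell(e)\varphi_e$; on failure, go to the next $h$\;
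$x\gets$ the extension of $h$ by the decoding of $z$\;
\lIf{$\val_\ell(x)\ge\alpha-6\eps$ for all $\ell$}{\Return $x$}
}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first specify the remaining input to Lemma~\ref{lem:round} and check its hypotheses. Let $d_\ell(v)=\sum_{e\ni v}W'_\ell(e)$. Then~\eqref{eq:lip} holds, and $\sum_vd_\ell(v)\le w^2K=B$.

Let $C=X-\mu\mu^T$. Write $g=(g',g'')$, where $g'$ has $q$ coordinates for each free variable and $g''$ has one. Define $U_vg=\big((C^{1/2}g')_v,\ g''_v\big)\in\R^{q+1}$. Then $\|U_v\|_F^2=\tr C_{vv}+1\le2$. The matrix $\sum_vD(v)U_v^TU_v$ is block diagonal. Its first block is $C^{1/2}DC^{1/2}$, whose norm is $\|\Sigma(y)\|\le\gamma$. Its second block is diagonal, with entries $D(v)\le\gamma$. This gives~\eqref{eq:spectral}.

Let $z=(U_vg)_v$ and let $x$ be its decoding. On the variables of an active constraint $e$, the assignment $x$ is distributed as the rounding of $\pi_e$ by $R'$. We have $\varphi_e(z)=P_e(x)$ unless, for some $v\in e$, the uniform variable $\Phi(g''_v)$ is within $\eta$ of an endpoint of an interval. This has probability at most $2wq\eta$. With probability at least $1-\eps$, no variable of $e$ uses the uniform part of $R'$. Therefore
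\[
\E\varphi_e\ge(1-\eps)\alpha\,\pi_e(P_e)-\eta-2wq\eta=(1-\eps)\alpha\,\pi_e(P_e)-\frac{\eps}{wK}.
\]
Moreover, $e$ has a satisfying assignment, and $R'$ gives every value probability at least $\eps/(wq)$. Hence also $\E\varphi_e\ge1/K-2wq\eta\ge(1-\eps)/K$. Using $s_\ell(y)\ge-\eps$, we may thus take
\[
\tau_\ell=1-\eps\quad\text{for rich $\ell$},\qquad
\tau_\ell=(1-\eps)\alpha\big(1-\eps-\fix_\ell(h)\big)-\eps\quad\text{for poor $\ell$}.
\]

Now consider a listed $h$ that $x^*$ extends. (If it leaves no free variable, then $x=x^*$.) The integral point of $x^*$ has $s_\ell=\val_\ell(x^*)-1\ge0$ for all poor $\ell$, so Lemma~\ref{lem:decor} finds a point $y$. With probability at least $0.99$, Lemma~\ref{lem:round} then finds a point $z$. By~\eqref{eq:minorant}, the resulting assignment has $\val_\ell(x)\ge\fix_\ell(h)+\tau_\ell-3\eps$ for all $\ell$. This is at least $1-4\eps$ for rich $\ell$, and at least $(1-\eps)^2\alpha-4\eps\ge\alpha-6\eps$ for poor $\ell$.

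There are $2^{O(k)}$ partial assignments. Each takes time $2^{O(k)}\poly(N)$, because $T\le Bk$. Replacing $\eps$ by $\eps/6$ completes the proof.
\end{proof}

\subsection{Selecting the Heavy Variables}\label{sec:heavy}

We try to spread the weight of the rich objectives so that no variable has a large load. If this is impossible, the dual LP identifies a group of objectives that can all be simplified by fixing a proportional number of variables.

Given $h$, the \emph{width} of a constraint is its number of free variables. For $1\le j\le w+1$, let $K_j=(w+1-j)K$, and let $a_\ell(j)$ be the $W_\ell$-weight of the active constraints of width at least $j$. The \emph{rank} of $\ell$ is the largest $j\in[w]$ with $a_\ell(j)\ge K_j$, or $0$ if there is no such $j$. Extending $h$ cannot increase $a_\ell(j)$, so ranks never increase.

Call $\ell$ poor if its rank is $0$, and rich otherwise. A poor objective has active weight less than $wK$. For a rich objective of rank $j$, let $E_\ell$ be the set of active constraints of width at least $j$. Its weight is at least $K$, so the following LP is feasible:
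\begin{equation}\label{eq:lp}
\begin{aligned}
\min\quad&\Lambda\\
\text{s.t.}\quad&\sum_{\ell\text{ rich}}\ \sum_{e\in E_\ell:\,v\in e}W'_\ell(e)\le\Lambda&&\text{for all free }v,\\
&\sum_{e\in E_\ell}W'_\ell(e)=K&&\text{for all rich }\ell,\\
&0\le W'_\ell(e)\le W_\ell(e)&&\text{for all rich $\ell$ and }e\in E_\ell .
\end{aligned}
\end{equation}
If no objective is rich, we take its value to be $0$.

\begin{claim}\label{claim:dual}
If the value of~\eqref{eq:lp} exceeds $\gamma/2$, then one can find in polynomial time a set $J$ of rich objectives and a nonempty set $H$ of free variables with $|H|\le(2wK/\gamma)|J|$, such that every assignment to $H$ lowers the rank of every $\ell\in J$.
\end{claim}

\begin{proof}
For a distribution $p$ on the free variables, let $p(e)=\sum_{v\in e\text{ free}}p_v$ be the price of $e$. An optimal dual solution gives a distribution $p$ with $\sum_\ell\sum_eW'_\ell(e)p(e)>\gamma/2$ for all weights $W'$ that satisfy the last two lines of~\eqref{eq:lp}.

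For rich $\ell$, let $\lambda_\ell$ be the least $\lambda$ such that the constraints of $E_\ell$ of price at most $\lambda$ have weight at least $K$. Supporting $W'_\ell$ on these constraints shows that $K\sum_\ell\lambda_\ell>\gamma/2$. For $t>0$, let
\[
J_t=\{\ell:\lambda_\ell\ge t\},\qquad H_t=\{v:p_v\ge t/w\}.
\]
Then $\int_0^\infty|J_t|\,dt>\gamma/(2K)$ and $\int_0^\infty|H_t|\,dt=w$. Hence some $t>0$ has $|H_t|<(2wK/\gamma)|J_t|$. Raising $t$ to $\min_{\ell\in J_t}\lambda_\ell$ preserves this inequality, so such a $t$ can be found among the $\lambda_\ell$. Put $J=J_t$ and $H=H_t$.

Let $\ell\in J$ have rank $j$. A constraint of $E_\ell$ that avoids $H$ has price less than $t\le\lambda_\ell$. These constraints therefore have total weight less than $K$; in particular, $H\ne\emptyset$. After $H$ is assigned, an active constraint of width at least $j$ is either one of them or previously had width at least $j+1$. So the new value of $a_\ell(j)$ is less than $K+K_{j+1}=K_j$, and the rank drops.
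\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heavy}]
Starting from the empty assignment, apply the first of the following rules that is applicable.
\begin{enumerate}
\item If a free variable $v$ has $\sum_{\ell\text{ poor}}\sum_{\text{active }e\ni v}W_\ell(e)>\gamma/2$, branch on its value.
\item If the value of~\eqref{eq:lp} exceeds $\gamma/2$, branch on the values of the set $H$ from Claim~\ref{claim:dual}.
\item Otherwise, list $h$. Use an optimal solution of~\eqref{eq:lp} as the reduced weights of the rich objectives, and the active weights for the poor ones.
\end{enumerate}
Every assignment extends a listed one, and both properties in the lemma hold by construction.

To bound the number of fixed variables, define a potential for each objective. For a rich objective it is the rank plus $1$. For a poor objective it is $\frac{1}{w^2K}\sum_{e\text{ active}}W_\ell(e)\,\mathrm{width}(e)$, which lies in $[0,1)$. These potentials never increase, and their sum is initially at most $2wk$. Rule~1 lowers the sum by at least $\gamma/(2w^2K)$. Rule~2 lowers it by at least $|J|\ge|H|\gamma/(2wK)$. Thus every branch fixes at most $4w^3Kk/\gamma$ variables, which gives the running time.
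\end{proof}

\subsection{Removing the Correlations}\label{sec:decor}

If the SDP solution has a large variance in some direction, we guess the projection of the integral solution on that direction and solve again. The new solution may have a large variance in another direction. To measure progress, we always choose a solution that is as spread out as possible, in the sense of a determinant.

\begin{observation}\label{obs:schur}
Let $A_0,A_1$ be positive definite, let $A\succeq(A_0+A_1)/2$, and let $a$ be a unit vector. Then
\[
2\ln\det A\ \ge\ \ln\det A_0+\ln\det A_1+\ln\frac{(a^TAa)^2}{(a^TA_0a)(a^TA_1a)} .
\]
\end{observation}

\begin{proof}
For a positive definite $M$, the Schur complement formula says that $\det M/(a^TMa)$ is the determinant of the quadratic form $u\mapsto\min_t(u+ta)^TM(u+ta)$ on $a^\perp$. The form obtained from $A$ dominates the average of the forms obtained from $A_0$ and $A_1$. The claim follows because $\ln\det$ is monotone and concave.
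\end{proof}

Let $\sigma=10^{-5}\gamma$. For $y,y'\in\cS$ with mean vectors $\mu,\mu'$, a direct calculation gives
\begin{equation}\label{eq:mid}
\Sigma\Big(\frac{y+y'}2\Big)=\frac{\Sigma(y)+\Sigma(y')}{2}+\frac14D^{1/2}(\mu-\mu')(\mu-\mu')^TD^{1/2}.
\end{equation}
Hence $\ln\det(I+\Sigma(y)/\sigma)$ is concave on $\cS$. Its values lie in $[0,T/\sigma]$, since $\Sigma(y)\succeq0$ and $\tr\Sigma(y)\le T$.

\subparagraph*{The Search Tree.}
Let $\Lambda=T/\sigma+1$. Each node of the tree carries a concave function $\Psi$ on $\cS$, whose maximum we denote by $\Psi^*$. At the root,
\[
\Psi(y)=\ln\det\big(I+\Sigma(y)/\sigma\big)-\Lambda\sum_\ell\big(-s_\ell(y)/\eps\big)_+ .
\]
To process a node, compute $y\in\cS$ with $\Psi(y)\ge\Psi^*-1$. If $\Psi(y)<-1$, discard the node. Otherwise the node is \emph{alive}. If it is alive and $\|\Sigma(y)\|\le\gamma$, return $y$.

In the remaining case, take a unit vector $a$ with $a^T\Sigma(y)a>\gamma$. For $y'\in\cS$ with mean vector $\mu'$, put
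\[
m(y')=a^TD^{1/2}\mu',\qquad Q_j(y')=a^T\Sigma(y')a+\big(m(y')-j\sqrt\sigma\big)^2 .
\]
The function $Q_j$ is affine, because the terms $m(y')^2$ cancel. For every integer $j$ with $|j|\le\sqrt{T/\sigma}+1$, create a child with the function
\[
\Psi_j=\Psi-\Lambda\,(Q_j/\sigma-1)_+ .
\]
If the tree is exhausted, report failure.

By the choice of $\Lambda$, at any point where the function of a node is at least $-1$, each of its penalty terms $(\cdot)_+$ is at most $1$. The next claim controls the size of the tree.

\begin{claim}\label{claim:kraft}
For every node that branches, $\sum_je^{\Psi_j^*}\le\frac12e^{\Psi^*}$, where the sum is over its alive children.
\end{claim}

\begin{proof}
Let child $j$ be alive, and let $y'$ maximize $\Psi_j$. Then $\Psi_j(y')\ge-1$, so $Q_j(y')\le2\sigma$. Let $A_0,A_1,A$ be the values of $I+\Sigma/\sigma$ at $y$, $y'$ and $(y+y')/2$, respectively. Put $\lambda=a^TA_0a\ge10^5$ and $u_j=j-m(y)/\sqrt\sigma$.

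From $Q_j(y')\le2\sigma$ we get $1\le a^TA_1a\le3$ and $(j-m(y')/\sqrt\sigma)^2\le2$. The latter implies $u_j^2\le4+2(m(y)-m(y'))^2/\sigma$. By~\eqref{eq:mid},
\[
a^TAa\ \ge\ \frac{\lambda+1}{2}+\frac{(m(y)-m(y'))^2}{4\sigma}\ \ge\ \frac{4\lambda+u_j^2}{8}.
\]
The penalties in $\Psi$ are convex, so Observation~\ref{obs:schur} yields
\[
2\Psi^*\ \ge\ 2\Psi\Big(\frac{y+y'}2\Big)\ \ge\ \Psi(y)+\Psi(y')+\ln\frac{(4\lambda+u_j^2)^2}{192\lambda}.
\]
We have $\Psi(y)\ge\Psi^*-1$ and $\Psi(y')\ge\Psi_j(y')=\Psi_j^*$. Therefore $e^{\Psi_j^*-\Psi^*}\le192e\lambda/(4\lambda+u_j^2)^2$.

The points $u_j$ lie in a translate of the integers. The sum of a non-negative unimodal function over such a set is at most its maximum plus its integral. Thus
\[
\sum_je^{\Psi_j^*-\Psi^*}\le192e\lambda\Big(\frac1{16\lambda^2}+\frac{\pi}{16\lambda^{3/2}}\Big)\le\frac{12e(1+\pi)}{\sqrt\lambda}<\frac12 .\qedhere
\]
\end{proof}

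\begin{proof}[Proof of Lemma~\ref{lem:decor}]
By Claim~\ref{claim:kraft}, the sum of $e^{\Psi^*}$ over the alive nodes at depth $i$ is at most $2^{-i}e^{T/\sigma}$. Each alive node contributes at least $1/e$. So there are at most $2e^{T/\sigma+1}$ alive nodes, each with at most $2\sqrt{T/\sigma}+3$ children. This gives the running time. A returned point has $\Psi(y)\ge-1$, and hence $s_\ell(y)\ge-\eps$ for all $\ell$.

Suppose that an integral point $y^*$ has $s_\ell(y^*)\ge0$ for all $\ell$. Since $\Sigma(y^*)=0$, the root has $\Psi(y^*)=0$. Every node with $\Psi(y^*)=0$ is alive. If such a node branches, let $j$ be the integer nearest to $m(y^*)/\sqrt\sigma$. This child exists because $|m(y^*)|\le\sqrt T$, and it has $\Psi_j(y^*)=0$ because $Q_j(y^*)\le\sigma/4$. The tree is finite, so this path reaches an alive node that does not branch. Hence the search returns a point.
\end{proof}

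\subsection{Rounding by Resampling}\label{sec:round}

In this subsection we prove Lemma~\ref{lem:round}. Set
\[
\delta=\frac{\eps}{LB},\qquad\kappa=\frac{\eps^3}{200L^2B^2},\qquad\gamma=\frac{\kappa\delta^4}{768}.
\]
The \emph{mass} of a variable is $M(v)=D(v)+\gamma/|V|$; the second term serves only to bound the running time. By~\eqref{eq:spectral} and $\|U_v\|_F^2\le2$,
\begin{equation}\label{eq:mass}
\sum_vM(v)\,U_v^TU_v\preceq3\gamma I,\qquad\sum_vM(v)\le2Bk .
\end{equation}

\subparagraph*{Outline of the Algorithm.}
We maintain a vector $g\in\R^m$, initially a standard Gaussian $g_0$. Each $z_v$ is a \emph{snapshot} of $U_vg$, taken at some earlier time. When $g$ changes we update only a few snapshots, so that most of the satisfied objectives stay satisfied.

Let $A_v=\sqrt{M(v)/\kappa}\;U_v$. By~\eqref{eq:mass}, $\|A_v\|\le1$. To \emph{refresh} $v$ is to perform the two steps
\begin{equation}\label{eq:refresh}
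z_v\gets U_vg,\qquad\qquad g\gets(I-A_v^TA_v)^{1/2}g+A_v^T\xi ,
\end{equation}
and to reset a counter $\wear(v)$ to $0$. In the $i$-th refresh, $\xi=\xi_i$ is a new standard Gaussian in $\R^r$. All the randomness is thus in $\omega=(g_0,\xi_1,\xi_2,\dots)$.

A \emph{schedule} is a finite sequence of variables to refresh. For a fixed schedule, $g$ and all the snapshots are linear functions of finitely many coordinates of $\omega$, and we restrict $\omega$ to these coordinates. For a variable that has a snapshot, define
\[
\err(v)=\E\,|z_v-U_vg|^2 .
\]
Here the schedule performed so far is held fixed, and $\omega$ is an unconditioned standard Gaussian. Thus $\err(v)$ depends only on the schedule, and it can be computed by linear algebra. The pseudocode is in Algorithm~\ref{alg:round}. All its choices follow a fixed order of the variables and objectives.

\begin{algorithm}[ht]
\DontPrintSemicolon
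\caption{Rounding by resampling}\label{alg:round}
Draw $g$ and refresh every variable once; no objective is certified\;
\While{true}{
\lWhile{some $v$ has $\wear(v)\ge M(v)$ or $\err(v)>\delta^2$}{refresh $v$}
Revoke the certificate of every $\ell$ for which the variables refreshed since its last check have total $d_\ell$-weight more than $\eps$\;
\lIf{all objectives are certified}{\Return $z$}
$\ell\gets$ the first uncertified objective\;
\eIf(\tcp*[f]{a check of $\ell$}){$F_\ell(z)\ge\tau_\ell-2\eps$}{certify $\ell$\;}{
$\wear(v)\gets\wear(v)+d_\ell(v)$ for all $v$\;
\lIf{this is the $k$-th failed check}{abort}
}
}
\end{algorithm}

\subparagraph*{Outline of the Proof.}
We first show that the snapshots of a whole schedule satisfy a spectral bound like~\eqref{eq:spectral}, however long the schedule is. This implies that a refresh causes few further refreshes, so a run makes only $O(k)$ checks. It also implies that any particular run with $k$ failed checks is very unlikely. A union bound over the outcomes of the checks then finishes the proof.

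\begin{claim}\label{claim:bessel}
Fix a schedule $v_1,\dots,v_s$, and let $b_i(\omega)$ be the snapshot taken in its $i$-th refresh. After every refresh, $g$ is a standard Gaussian. Moreover, for every $\omega$,
\[
\sum_{i=1}^sM(v_i)\,|b_i(\omega)|^2\le4\kappa\,|\omega|^2 .
\]
\end{claim}

\begin{proof}
Let $g_i$ be the value of $g$ after the $i$-th refresh. Write $A=A_{v_i}$, $S_i=(I-A^TA)^{1/2}$ and $S'_i=(I-AA^T)^{1/2}$, and define $\zeta_i$ by
\[
\begin{pmatrix}g_i\\ \zeta_i\end{pmatrix}=\begin{pmatrix}S_i&A^T\\A&-S'_i\end{pmatrix}\begin{pmatrix}g_{i-1}\\ \xi_i\end{pmatrix}.
\]
This matrix is orthogonal, because $AS_i=S'_iA$. By induction, the map $(g_0,\xi_1,\dots,\xi_i)\mapsto(g_i,\zeta_1,\dots,\zeta_i)$ is orthogonal. So $g_i$ is a standard Gaussian, and $\sum_i|\zeta_i|^2\le|\omega|^2$. Since $\sqrt{M(v_i)/\kappa}\;b_i=Ag_{i-1}=\zeta_i+S'_i\xi_i$ and $\|S'_i\|\le1$,
\[
\frac1\kappa\sum_iM(v_i)|b_i|^2\le2\sum_i\big(|\zeta_i|^2+|\xi_i|^2\big)\le4|\omega|^2 .\qedhere
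\]
\end{proof}

Let $\mathcal P=\sum_vM(v)\err(v)$, where the sum is over the variables that have a snapshot. The first step of a refresh of $u$ sets $\err(u)$ to $0$ and changes no other term.

\begin{claim}\label{claim:drift}
The second step of a refresh of $u$ increases $\mathcal P$ by at most $\delta^2M(u)/2$.
\end{claim}

\begin{proof}
Let $g$ and $(z_v)$ be the values just before this step, and let $g^+$ be the new value of $g$. Put $G=I-(I-A_u^TA_u)^{1/2}$. Then $0\preceq G\preceq A_u^TA_u$, so $\tr G\le2M(u)/\kappa$. Let $C_v=\E[z_vg^T]$. Both $g$ and $g^+$ are standard Gaussians, and the new $\xi$ is independent of $z_v$. Hence $\err(v)$ changes by
\[
2\,\E\langle z_v,U_v(g-g^+)\rangle=2\tr(U_vGC_v^T).
\]

Write $g=O\omega$, where $OO^T=I$. For a unit vector $a$, the vector $C_va$ is the value of the linear function $z_v$ at the unit vector $\omega=O^Ta$. The current snapshots are among those of the schedule that ends with this refresh. So Claim~\ref{claim:bessel} gives $\sum_vM(v)C_v^TC_v\preceq4\kappa I$. By the Cauchy--Schwarz inequality and~\eqref{eq:mass}, the increase in $\mathcal P$ is at most
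\[
2\Big(\sum_vM(v)\tr(U_vGU_v^T)\Big)^{1/2}\Big(\sum_vM(v)\tr(C_vGC_v^T)\Big)^{1/2}
\le2\sqrt{12\gamma\kappa}\,\tr G\le8\sqrt{3\gamma/\kappa}\;M(u).
\]
The last expression equals $\delta^2M(u)/2$.
\end{proof}

\begin{claim}\label{claim:count}
In every run, the refreshes have total mass at most $6Bk$, and there are at most $8Bk/\eps$ checks.
\end{claim}

\begin{proof}
Consider any moment of the run. The initial refreshes have mass at most $2Bk$. A failed check adds at most $B$ to the sum of the counters. Hence the later refreshes that are performed with $\wear(v)\ge M(v)$ have mass at most $Bk$.

Let $M'$ be the mass of the remaining refreshes. Each of them has $\err(v)>\delta^2$, so its first step lowers $\mathcal P$ by at least $\delta^2M(v)$. By Claim~\ref{claim:drift},
\[
0\le\mathcal P\le\frac{\delta^2}{2}(3Bk+M')-\delta^2M' .
\]
Thus $M'\le3Bk$, and the total mass is at most $6Bk$.

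Each revocation for $\ell$ is caused by refreshes of $d_\ell$-weight more than $\eps$, and different revocations for $\ell$ use disjoint time intervals. Since $\sum_\ell d_\ell(v)\le M(v)$, there are at most $6Bk/\eps$ revocations in total. So there are at most $k+6Bk/\eps$ successful checks, and at most $k$ failed ones.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
By Claim~\ref{claim:count}, a run has $O(k)$ checks and at most $6Bk|V|/\gamma$ refreshes, so it takes polynomial time. Suppose that it returns $z$. Every objective had value at least $\tau_\ell-2\eps$ at its last check, and by~\eqref{eq:lip} its value has since changed by at most $\eps$. Hence $F_\ell(z)\ge\tau_\ell-3\eps$ for all $\ell$. It remains to bound the probability of aborting.

The \emph{record} of a run is the binary string of the outcomes of its checks. The record determines the schedule and the objective examined in each check, since no other decision of the algorithm looks at $\omega$. The records of aborting runs form a prefix-free set of strings of length at most $8Bk/\eps$. So there are at most $2^{8Bk/\eps}$ of them.

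Fix such a record, and with it a schedule. Let $\ell_1,\dots,\ell_k$ be the objectives of its failed checks. Let $z^{(i)}(\omega)$ be the vector of snapshots that this schedule produces at the $i$-th failed check. It is a linear function, defined for all $\omega$. Put
\[
f(\omega)=\sum_{i=1}^kF_{\ell_i}\big(z^{(i)}(\omega)\big).
\]

At each check, $\err(v)\le\delta^2$ for all $v$, and $g$ is a standard Gaussian by Claim~\ref{claim:bessel}. So~\eqref{eq:lip} gives $\E F_{\ell_i}(z^{(i)})\ge\tau_{\ell_i}-LB\delta=\tau_{\ell_i}-\eps$. If the run on $\omega$ has the fixed record, then all $k$ of these checks fail, and therefore
\begin{equation}\label{eq:dev}
f(\omega)<\sum_i(\tau_{\ell_i}-2\eps)\le\E f-\eps k .
\end{equation}

Next we bound the Lipschitz constant of $f$. Before each check, $\wear(v)<M(v)$, and a failure adds at most $M(v)$ to this counter. So the failed checks that use any one snapshot of $v$ have $\sum d_{\ell_i}(v)\le2M(v)$. By Claim~\ref{claim:bessel},
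\[
\sum_{i,v}d_{\ell_i}(v)\,|z_v^{(i)}(\omega)|^2\le8\kappa|\omega|^2\qquad\text{for all }\omega .
\]
Also $\sum_{i,v}d_{\ell_i}(v)\le Bk$. By~\eqref{eq:lip}, linearity and the Cauchy--Schwarz inequality,
\[
|f(\omega)-f(\omega')|\le L\sum_{i,v}d_{\ell_i}(v)\,|z_v^{(i)}(\omega-\omega')|\le L\sqrt{8\kappa Bk}\;|\omega-\omega'| .
\]

The Gaussian concentration inequality~\cite[Theorem 5.6]{BLM} states that a $c$-Lipschitz function of a standard Gaussian vector satisfies $\Pr[f\le\E f-t]\le e^{-t^2/(2c^2)}$ for all $t>0$. Hence~\eqref{eq:dev} has probability at most
\[
\exp\Big(-\frac{\eps^2k}{16\kappa L^2B}\Big)=e^{-12.5Bk/\eps}.
\]
Summing over the records, the algorithm aborts with probability at most $(2^8e^{-12.5})^{Bk/\eps}<0.01$.
\end{proof}

\section{Hardness of Approximation}\label{sec:hardness}

The argument in this section follows~\cite{BKS}, and is included for completeness.

\begin{proof}[Proof of Proposition~\ref{prop:eth}]
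By the sparsification lemma~\cite{IPZ}, the randomized ETH rules out time $2^{o(m)}$ for $3$SAT with $m$ clauses. The standard reduction to Not-All-Equal $3$SAT has linear size, so the same bound holds for that problem.

Given a $3$SAT formula, create one objective for each clause, consisting of its literals as unit clauses. Given a Not-All-Equal formula, take the literals as the vertices of a Max-Cut instance. Create one objective for each variable, consisting of the edge between its two literals, and one for each clause, consisting of the edges between its literals. In both cases, let all the weights and thresholds be $1$. Then $k=O(m)$.

If the formula is satisfiable, the promise holds. Conversely, any solution with a positive value in every objective gives a satisfying assignment. An $\alpha$-approximation in time $2^{o(k)}\poly(N)$ would therefore decide the formula in time $2^{o(m)}$.
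\end{proof}

\section{Discussion}\label{sec:discussion}

Under the randomized ETH, the number of objectives that can be approximated in polynomial time is $\Theta(\log N)$. For Max-$2$SAT, this many objectives cost only $\eps$ in the approximation factor. For Max-Cut the exact factor remains unknown, even for constant $k$: under the Unique Games Conjecture it lies between $0.878$ and $\agw-10^{-5}$. By Theorem~\ref{thm:main}, any better scheme for a single constraint would immediately extend to $O(\log N)$ objectives.

Our schemes round each variable by one fixed rule. Several algorithms for a single objective first draw a rule at random and then apply it to all the variables. Such a draw may favor one objective over another, and Theorem~\ref{thm:main} does not cover it. It would be interesting to characterize the languages for which this restriction loses nothing.

Finally, the constant in $2^{O(k)}$ is very large, and we have not tried to optimize it. We also do not know a deterministic algorithm with the guarantee of Lemma~\ref{lem:round}.

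\end{document}
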